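\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\wt[1]{\widetilde{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathcal{E}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\intr}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{T:Converse}{Theorem \ref{T:Converse}}
\newtheorem*{T:Sharp}{Theorem \ref{T:Sharp}}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[How many Hopf bands compress a spanning surface?]{How many Hopf bands does it take to compress a spanning surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}


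\begin{abstract}
Ozawa proved that Murasugi sum preserves $\pi_1$-essentiality of spanning surfaces, and Kindred recently gave an example in which it destroys geometric essentiality. We prove a converse to Ozawa's theorem: a geometrically essential surface stays so under all Murasugi sums with fiber surfaces if and only if it is $\pi_1$-essential.

We also find the sharp quantitative form of this statement. If a connected surface $F$ spanning a link of $b$ components is not $\pi_1$-injective, then plumbing on $\beta_1(F)+\max\{b,2\}-1$ positive Hopf bands can make it geometrically compressible. For every nonorientable topological type with at least five crosscaps, we construct such a surface in $S^3$ that stays geometrically essential under every plumbing of fewer Hopf bands.
\end{abstract}

\maketitle

\section{Introduction}

A spanning surface for a link in $S^3$ can be inessential in two ways. It may compress or $\partial$-compress to a simpler spanning surface, or its fundamental group may fail to inject into that of the link complement. For Seifert surfaces, the loop theorem turns the second failure into the first. For a nonorientable surface it provides only a disk with immersed boundary, and so being $\pi_1$-essential is a stronger condition than being geometrically essential. See Definition \ref{D:Ess}. All spanning surfaces in this paper are connected.

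Gabai showed that Murasugi sums of essential Seifert surfaces are essential \cite{gab1}, and Ozawa showed the same for $\pi_1$-essential spanning surfaces, orientable or not \cite{ozawa11}. Kindred proved that geometric essentiality behaves differently \cite[Theorem 4.1]{natural}. He constructed a geometrically essential, $\pi_1$-inessential surface and a plumbing of a Hopf band that makes it compressible. This leaves open which surfaces behave like his. Our first main result says that every surface not excluded by Ozawa's theorem does. Write
\[n(F)=\beta_1(F)+\max\{|\partial F|,2\}-1,\]
where $|\partial F|$ is the number of boundary components.

\begin{T:Converse}
For a geometrically essential spanning surface $F$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $F$ is $\pi_1$-essential.
\item Every Murasugi sum of $F$ with a $\pi_1$-essential surface is geometrically essential.
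\item Every Murasugi sum of $F$ with a fiber surface is geometrically essential.
\item Every surface obtained from $F$ by successively plumbing on at most $n(F)$ positive Hopf bands is geometrically essential.
\end{enumerate}
\end{T:Converse}

Thus the $\pi_1$-essential surfaces form the largest class of geometrically essential surfaces that is closed under plumbing on positive Hopf bands. The theorem also produces small examples of Kindred's phenomenon without any case analysis; see Example \ref{Ex:Torus}.

One Hopf band is enough in Kindred's example, so one might hope to replace $n(F)$ by a constant. Our second main result says that $n(F)$ cannot be lowered even by one.

\begin{T:Sharp}
For all $h\geq5$ and $b\geq1$, there is a nonorientable spanning surface $F\subset S^3$ with $h$ crosscaps and $b$ boundary components which is not $\pi_1$-injective, but such that every surface obtained from $F$ by successively plumbing on fewer than $n(F)$ Hopf bands is geometrically essential. The bands may have any signs and may be plumbed along any arcs, on either side.
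\end{T:Sharp}

For knots, then, the worst case takes exactly $\beta_1(F)+1$ bands, and for links of $b\geq2$ components it takes exactly $\beta_1(F)+b-1$. We do not determine the worst case for surfaces with at most four crosscaps.

The proofs take place in the orientation double cover $\wt F$ of $F$. An algebraic compressing disk is geometric when its boundary, viewed in $\wt F$, misses its image under the covering involution, and a Hopf plumbing changes that boundary by a Dehn twist. For the upper bound we find plumbings that separate all of $\wt F$ from its image. For the lower bound we construct a disk so complicated that nothing less will do.

Several of the ideas come from elsewhere. The description of a plumbing by a Dehn twist is due to Stallings \cite{stallings}. Removing crossings by plumbing, as in \textsection\ref{S:OneSum}, is a familiar way to place a link on a page of an open book. The surface in \textsection\ref{S:Cable} is an unoriented analog of the page of a 2-cabled open book. Baker, Etnyre, and Van Horn-Morris studied such cables \cite{bevhm}; they note that the $(2,2)$-cable of the trefoil is a Hopf stabilization of the unknot, while the $(2,1)$-cable is not, the latter fact going back to Melvin and Morton \cite{mm86}. In \textsection\ref{S:Sharp} we measure how far the involution moves a curve, as Masur and Schleimer do for $I$-bundles \cite{ms}, and we adapt Leininger's proof of the Behrstock inequality \cite[Lemma 2.13]{mangahas}. Large distance has been used before to force many stabilizations of Heegaard splittings; see e.g.\ \cite{johnson}.

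We fix definitions in \textsection\ref{S:Background} and describe the effect of a Hopf plumbing on the exterior of a surface in \textsection\ref{S:Handles}. We prove Theorem \ref{T:Converse} in \textsection\ref{S:Converse} and Theorem \ref{T:Sharp} in \textsection\ref{S:Sharp}.

\section{Background}\label{S:Background}

\subsection{Spanning surfaces}

A {\bf spanning surface} is a compact, connected surface $F\subset S^3$ with nonempty boundary. If $F$ is nonorientable, it has $\beta_1(F)-|\partial F|+1$ crosscaps. A {\it circle} is a simple closed curve, and a circle in a surface is {\it essential} if it bounds no disk there.

\begin{notation}
Let $N_F$ be a regular neighborhood of $F$, viewed as an $I$-bundle over $F$, and let $M_F$ be the closure of $S^3\setminus N_F$. Their common boundary is the union of the $\partial I$-bundle $\wt F$ and the vertical annuli over $\partial F$. The cores of these annuli form the {\bf suture} $\Lambda_F$. The projection $p:\wt F\to F$ is the orientation double cover. Its deck transformation $\tau$ reverses orientation. We use the same letters $p$ and $\tau$ for every spanning surface.
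\end{notation}

\subsection{Essential surfaces}

We follow the terminology of \cite[\textsection2.2]{natural}.

\begin{definition}\label{D:Ess}
A spanning surface $F$ is {\bf geometrically compressible} if there is an embedded disk $D$ such that $D\cap F=\partial D$ is an essential circle in $\intr F$. It is {\bf geometrically $\partial$-compressible} if there is an embedded disk $D$ such that $D\cap F=\partial D$ is the union of an arc of $\partial F$ and a proper arc of $F$ that is not $\partial$-parallel. If it is neither, it is {\bf geometrically essential}.

The surface $F$ is {\bf $\boldsymbol{\pi_1}$-injective} if $\pi_1(\intr F)\to\pi_1(S^3\setminus\partial F)$ is injective. It is {\bf $\boldsymbol{\pi_1}$-essential} if, in addition, it is not a M\"obius band spanning the unknot.
\end{definition}

Every $\pi_1$-essential surface is geometrically essential, and a M\"obius band spanning the unknot is geometrically $\partial$-compressible. Hence a geometrically essential surface is $\pi_1$-essential if and only if it is $\pi_1$-injective.

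\begin{definition}
A {\bf compressing circle} for $F$ is an essential circle in $\wt F$ that bounds a disk in $M_F$. An arc, circle, graph, or subsurface in $\wt F$ is {\bf untangled} if it is isotopic to one that is disjoint from its image under $\tau$.
\end{definition}

\begin{lemma}\label{L:Dictionary}
Let $F$ be a spanning surface.
\begin{enumerate}[label=(\arabic*)]
\item $F$ is $\pi_1$-injective if and only if it has no compressing circle.
\item $F$ is geometrically compressible if and only if it has an untangled compressing circle.
\item If $F$ has no untangled compressing circle, and no proper disk in $M_F$ crosses $\Lambda_F$ exactly once, then $F$ is geometrically essential.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the loop theorem, since $\wt F$ is $\pi_1$-injective in $N_F$ and the free group $\pi_1(F)$ has no torsion.

For (2), the boundary of a geometric compressing disk is two-sided, so the disk meets $\wt F$ in one of two disjoint lifts of its boundary. Conversely, if $c\cap\tau c=\varnothing$, then a disk bounded by $c$ extends along the fibers of $N_F$ to a geometric compressing disk.

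For (3), a geometric $\partial$-compressing disk gives a disk in $M_F$ whose boundary crosses $\Lambda_F$ at most once, after an isotopy. If it misses $\Lambda_F$, then this boundary is isotopic to a lift of an essential two-sided circle in $F$, so it is an untangled compressing circle.
\end{proof}

\subsection{Murasugi sum}

Suppose that a sphere meets a spanning surface in a disk $U$, and that $F$ and $G$ are the parts of the surface in the two closed balls that the sphere bounds. Then the surface is a {\bf Murasugi sum} $F*G$ along $U$. When $G$ is a Hopf band, one may take $U$ to be a neighborhood of a proper arc $\alpha\subset F$, possibly $\partial$-parallel, and we speak of {\bf plumbing on} a Hopf band along $\alpha$. The result is determined by the sign of the Hopf band and by the side of $F$ on which it is placed, that is, by a lift $\wt\alpha\subset\wt F$. A surface obtained from a disk by successive Hopf plumbings is a fiber surface \cite{stallings}, and fiber surfaces are $\pi_1$-essential.

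\begin{theorem}[{\cite[Lemma 3.4]{ozawa11}}]\label{T:Ozawa}
Every Murasugi sum of two $\pi_1$-essential spanning surfaces is $\pi_1$-essential.
\end{theorem}

\section{Product handles and small disks}\label{S:Handles}

Consider pairs $(M,\Lambda)$ in which $M$ is a compact orientable 3-manifold and $\Lambda$ is a union of disjoint circles in $\partial M$. To attach a {\bf product handle}, attach a 1-handle along two disks centered on $\Lambda$, and reroute $\Lambda$ along two parallel arcs of the handle. The cocore of the handle then meets the new suture twice.

\subsection{The exterior of a Hopf plumbing}

Let $F'$ be obtained from $F$ by plumbing on a Hopf band $H$ along $\alpha$, on the side $\wt\alpha$. Abstractly, $F'$ is $F$ with a band attached at the ends of $\alpha$, so there is an inclusion $\iota:\wt F\to\wt{F'}$ that commutes with $\tau$. Let $\gamma\supset\alpha$ be the core of $H$, and let $\wt\gamma$ be its lift containing $\wt\alpha$. The next lemma is the computation behind Stallings' formula for the monodromy of a plumbing \cite{stallings}. It does not need $F$ to be fibered or orientable.

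\begin{lemma}\label{L:Stallings}
After an isotopy of $F'$, the pair $(M_{F'},\Lambda_{F'})$ is obtained from $(M_F,\Lambda_F)$ by attaching a product handle at the ends of $\alpha$. The resulting inclusion $\wt F\to\wt{F'}$ is $T\circ\iota$, where $T$ is a Dehn twist about $\wt\gamma$. The two signs of $H$ give the two directions of twisting.
\end{lemma}

\begin{proof}
Let $B$ be the ball containing $H$, with $\partial B=U\cup V$ and $B\cap F=U$. Call the side of $H$ that contains $\wt\alpha$ the top. The two exteriors agree outside $B$. Inside $B$, the exterior of $F$ is a collar $U\times[0,1]$ of $V=U\times\{1\}$. Since $H$ is a fiber surface, the exterior of $F'$ meets $B$ in a product $H\times[0,1]$. Here again $V=U\times\{1\}$, the rest of $H\times\{1\}$ is the bottom side of $H\setminus U$, and $H\times\{0\}$ is identified with the top side of $H$ by the monodromy, which is a Dehn twist about $\gamma$. The two collars $U\times[0,1]$ of $V$ are isotopic, and the remainder $(H\setminus U)\times[0,1]$ is a product handle.
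\end{proof}

\begin{notation}\label{N:Sequence}
Given a sequence of Hopf plumbings $F=F_0,F_1,\dots,F_k$, let $\alpha_j$, $\gamma_j$, and $T_j$ be the arc, core, and twist of the $j$-th plumbing. Write $\Sigma_j=\wt{F_j}$, suppress the inclusions $\iota$, and put
\[\varphi_j=T_j\circ\cdots\circ T_1:\wt F\to\Sigma_j.\]
\end{notation}

By Lemma \ref{L:Stallings}, $M_{F_j}$ is $M_F$ with $j$ product handles attached, and $\varphi_j$ is the induced inclusion. In particular, $\varphi_j$ takes compressing circles to compressing circles, and it is isotopic in $S^3$ to the inclusion $\wt F\subset S^3$. Note also that $\varphi_j$ extends to a homeomorphism of $\Sigma_j$ that fixes the boundary.

\subsection{Small disks}

A proper disk $E$ in $(M,\Lambda)$ is {\bf small} if $\partial E$ either crosses $\Lambda$ exactly once or is an essential circle in $\partial M\setminus\Lambda$. The following lemma is a standard outermost disk argument.

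\begin{lemma}\label{L:Small}
Suppose that $(M_0,\Lambda_0)$ has no small disks, and that $(M,\Lambda)$ is obtained from it by attaching a 1-handle with cocore $D$.
\begin{enumerate}[label=(\arabic*)]
\item If the handle is a product handle, then $(M,\Lambda)$ has no small disks.
\item If the handle misses $\Lambda_0=\Lambda$, then the boundary of every small disk misses $\Lambda$. Up to isotopy in $\partial M\setminus\Lambda$, this boundary either is $\partial D$ or bounds a one-holed torus containing $\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a small disk. Minimize $|\partial E\cap\partial D|$ by an isotopy preserving $\Lambda$. By innermost disk exchanges, assume that $E\cap D$ contains no circles. View $M_0$ as $M$ cut along $D$, and let $D^\pm\subset\partial M_0$ be the two copies of $D$.

Suppose that $E\cap D\neq\varnothing$. Then $D$ cuts off at least two outermost subdisks of $E$, and one of them, $E_0$, misses $\Lambda$. The arc $\varepsilon=E_0\cap\partial M$ has both ends on one copy of $D$, say $D^+$. The arc $E_0\cap D$ cuts $D^+$ into two halves, one of which meets $\Lambda$ at most once. The union of that half with $E_0$, pushed off $D^+$, is a disk in $M_0$. It is not small, so its boundary misses $\Lambda_0$ and bounds a disk $Z\subset\partial M_0\setminus\Lambda_0$.

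In case (1), $Z$ contains neither $D^+$ nor $D^-$, because these meet $\Lambda_0$. So $Z$ gives a bigon between $\partial E$ and $\partial D$, contradicting minimality. In case (2), by using the other half of $D^+$ if necessary, we may assume that $Z$ does not contain $D^+$. Minimality then forces $D^-\subset Z$. An arc of $\partial E$ leaving $D^-$ cannot cross $\varepsilon$, and it cannot return to $D^-$ without forming a bigon, so it ends on $D^+$. Both ends of $\varepsilon$ also lie on $D^+$. Thus $\partial E$ has more endpoints on $D^+$ than on $D^-$, which is absurd.

Therefore $E\subset M_0$, and $\partial E$ bounds a disk in $\partial M_0\setminus\Lambda_0$. Since $E$ is small in $M$, this disk contains one or both of $D^\pm$. That is impossible in case (1), and it gives the two alternatives in case (2).
\end{proof}

\section{A converse to Ozawa's theorem}\label{S:Converse}

\subsection{A single Murasugi sum}\label{S:OneSum}

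\begin{theorem}\label{T:OneSum}
If a spanning surface $F$ is not $\pi_1$-injective, then there is a geometrically compressible Murasugi sum $F*G$ in which $G$ is a fiber surface with $\beta_1(G)\leq3\beta_1(F)-1$.
\end{theorem}

\begin{proof}
Write $F$ as a disk $U$ with $\beta=\beta_1(F)$ bands attached, and call one side of $U$ the top. View $U$ as a thin neighborhood of a tree $\Theta$ that has one leaf on each foot of each band and $2\beta-2$ trivalent vertices. Together with the cores of the bands, $\Theta$ forms a spine of $F$. Its preimage $\Gamma$ is a spine of $\wt F$. Over $U$, it consists of a top tree $\Theta^+$ and a bottom tree $\Theta^-$.

Choose a root in the interior of an edge of $\Theta$, and direct $\Theta$ away from the root. Perturb $\Gamma$ so that, seen from the top, $\Theta^+$ runs just to the left of $\Theta^-$ along each directed edge. The diagram $p(\Gamma)$ then has one crossing at the root and one at each trivalent vertex. Along each band the two strands are parallel or cross once; in the latter case, slide the crossing just inside $U$. There are now at most $3\beta-1$ crossings. Each lies in $U$ and involves one top strand and one bottom strand.

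We remove the crossings one at a time. Suppose that we have reached $F_j=F*G_j$, where $G_j$ is obtained from $G_0=U$ by $j$ Hopf plumbings on its top side. Call a component of $G_j\setminus p(\varphi_j\Gamma)$ {\it exposed} if it meets $\partial F_j$. Suppose that two opposite corners of some crossing lie in exposed regions. Then there is a proper arc of $F_j$ that lies in $G_j$, passes through these two corners, and meets the diagram only at the crossing. Plumb on a Hopf band $H$ along this arc, on the top side.

The two strands are spanning arcs of the annulus $H$ that cross once. By Lemma \ref{L:Stallings}, the plumbing applies a Dehn twist to the top strand and changes nothing else. For one choice of sign, the strands become disjoint rel endpoints. They then cut $H$ into two disks, each containing one edge of the new band. So the crossing disappears, every region meeting $H$ becomes exposed, and the other regions are unchanged.

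At the root, two opposite corners face $\partial F$, so we can remove that crossing. This exposes the gaps between the two strands on either side of the root. At a trivalent vertex, the corner in the incoming gap is opposite the corner between the two outgoing edges, and the latter faces $\partial F$. So once the incoming gap is exposed, we can remove the crossing, which exposes both outgoing gaps. Working away from the root, we remove the crossings at all the vertices. Finally, each crossing that came from a band has two opposite corners facing $\partial F$, and we remove these too.

We reach $F_k=F*G_k$, where $G_k$ is a fiber surface, $k\leq3\beta-1$, and $\varphi_k(\Gamma)$ is untangled. Hence $\varphi_k(\wt F)$ is untangled. By Lemma \ref{L:Dictionary}, $F$ has a compressing circle $c$. Its image $\varphi_k(c)$ is an untangled compressing circle for $F_k$.
\end{proof}

\subsection{Fewer Hopf bands}\label{S:Cable}

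If we allow the plumbing arcs to run over all of $F$, then we can use far fewer bands, all of one sign. We first need a special handle decomposition.

\begin{lemma}\label{L:Handles}
Let $m=\max\{|\partial F|,2\}$ and $k=m-\chi(F)=n(F)$. Then $F$ is the union of disjoint disks $V_1,\dots,V_m$ and bands $e_1,\dots,e_k$, with a marked point on each $\partial V_i\cap\partial F$, such that the following holds for each $j$. The band $e_j$ joins two different disks. Moreover, the union of $e_j$ with these two disks has an orientation such that, going counterclockwise around either disk from its marked point, the foot of $e_j$ comes last among the feet of $e_1,\dots,e_j$.
\end{lemma}

\begin{proof}
Mark $m$ points on $\partial F$, at least one on each component. We argue by induction on $m-\chi$ among all marked surfaces, possibly disconnected, in which every boundary circle is marked and every component other than a disk has at least two marked points. If each component is a disk with one marked point, there is nothing to prove.

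Otherwise there is a proper arc joining two different marked points that is either nonseparating or contained in a disk component. Orient a neighborhood of this arc, and slide both of its ends slightly against the boundary orientation. The two marked points now lie on opposite sides of the arc. Cutting along the arc therefore gives a marked surface of the same kind, with $\chi$ larger by one. Decompose that surface by induction, and let the last band be the one dual to the arc. Its feet immediately precede the two marked points, so we may shrink them until they lie on the corresponding disks.
\end{proof}

\begin{theorem}\label{T:Upper}
If a spanning surface $F$ is not $\pi_1$-injective, then one can make it geometrically compressible by successively plumbing on $n(F)$ positive Hopf bands. The same holds with negative Hopf bands.
\end{theorem}

\begin{proof}
Decompose $F$ as in Lemma \ref{L:Handles}. Over each $V_i$, identify $N_F$ with $V_i\times[-7,7]$. Use positively oriented cylindrical coordinates $(r,\theta,z)$, with $r\le1$ and with the marked point at $\theta=0$. Consider the helicoid
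\[S_i=\{(r,\theta,\theta):0\leq r\leq1,\ -2\pi\leq\theta\leq2\pi\}.\]
Its axis $r=0$ is part of its boundary. Reversing the choice of upward direction replaces $(\theta,z)$ with $(-\theta,-z)$ and preserves $S_i$. The helicoid has two sheets over each foot, so we may attach to the helicoids two parallel copies of each band $e_j$, transverse to the fibers. The orientation from Lemma \ref{L:Handles} determines an upward direction along $e_j$. Call the lower copy $e_j^-$ and the upper copy $e_j^+$. Let $F_k$ be the union of the helicoids and all the bands $e_j^\pm$.

{\it The surface $F_k$ is geometrically compressible.} Delete from each $V_i$ the disk $r<\frac12$ and a thin sector around $\theta=0$. This leaves a subsurface $F^\circ$, isotopic to $F$, over which $F_k$ has exactly two sheets. By Lemma \ref{L:Dictionary}, $F$ has a compressing circle $c$, which we isotope to lie over $F^\circ$. Extend a disk bounded by $c$ along the fibers of $N_F$ until it first meets $F_k$. The result is an embedded disk that meets $F_k$ only in its boundary. That boundary is essential in $F_k$, because $F_k\subset N_F$ and $c$ is homotopically nontrivial in $N_F$.

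{\it Intermediate surfaces.} Call a foot on $V_i$ {\it direct} if the upward direction of its band agrees with that of $V_i$. Measure the positions of the feet by angles in $(0,2\pi)$. By Lemma \ref{L:Handles}, a direct foot has a larger angle than all earlier feet, and any other foot has a smaller angle than all earlier feet. So some angle $\theta_i$ lies below all the direct feet and above all the others. On $S_i$, the feet of the bands $e_j^-$ then have parameters in $(\theta_i-2\pi,\theta_i)$. The feet of the bands $e_j^+$ have parameters outside this interval, and on each side they move away from it as $j$ increases.

We can therefore define surfaces $F_0\subset F_1\subset\dots\subset F_k$ as follows. The surface $F_j$ consists of all the bands $e_l^-$, the bands $e_1^+,\dots,e_j^+$, and the part of each $S_i$ over a parameter interval containing exactly their feet. For $j=0$ these intervals have length less than $2\pi$. So after we remove collars of the axes, $F_0$ is a section of $N_F$ over a subsurface isotopic to $F$. Thus $F_0$ is isotopic to $F$.

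{\it Each step is a Hopf plumbing.} Up to isotopy, $F_j$ is $F_{j-1}$ with one band attached, namely $e_j^+$ together with two sectors of helicoid. Extend the core of $e_j^\pm$ radially to the two axes, obtaining an arc $a^\pm$. Let $\Delta$ be the vertical rectangle between $a^-$ and $a^+$. Then $\Delta\cap F_j=\partial\Delta$. This circle consists of the proper arc $a^-$ of $F_{j-1}$, two arcs of $\partial F_{j-1}$ on the axes, and an arc that runs once along the new band. Slide the feet of the band down the axes to the ends of $a^-$, and then push the band across $\Delta$ toward $a^-$. It now lies in a small ball on the upper side of $a^-$, with its core parallel to $a^-$. Hence $F_j$ is obtained from $F_{j-1}$ by plumbing on an unknotted band along $a^-$, and this band is isotopic to a neighborhood of $\partial\Delta$ in $F_j$.

That neighborhood is an annulus, since the upward normal is consistent around $\partial\Delta$. To find its framing, straighten $\Delta$ to $[-1,1]\times\{0\}\times[0,2\pi]$. Along the axes $x=-1$ and $x=1$, the upward normals at height $z$ are $(\sin z,-\cos z,0)$ and $(-\sin z,\cos z,0)$. So the normal pushoff of $\partial\Delta$ passes through $\Delta$ once beside each axis, at height $\pi/2$, both times in the same direction. It passes through $\Delta$ once more above $a^-$, in the opposite direction. The framing is therefore $\pm1$, and the annulus is a Hopf band. Its sign depends only on the handedness of the helicoids. Using left-handed helicoids throughout gives the other sign.
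\end{proof}

\subsection{The characterization}

\begin{theorem}\label{T:Converse}
For a geometrically essential spanning surface $F$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $F$ is $\pi_1$-essential.
\item Every Murasugi sum of $F$ with a $\pi_1$-essential surface is geometrically essential.
\item Every Murasugi sum of $F$ with a fiber surface is geometrically essential.
\item Every surface obtained from $F$ by successively plumbing on at most $n(F)$ positive Hopf bands is geometrically essential.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:Ozawa}, (1) implies (2) and (4), and clearly (2) implies (3). If (1) fails, then $F$ is not $\pi_1$-injective. In that case Theorem \ref{T:OneSum} shows that (3) fails, and Theorem \ref{T:Upper} shows that (4) fails.
\end{proof}

\begin{example}\label{Ex:Torus}
The $(3,5)$ torus knot has crosscap number two, and a once-punctured Klein bottle $F$ spanning it is not $\pi_1$-injective \cite[Corollary 1.6]{vs}. It is geometrically essential, since a compression or $\partial$-compression would yield a spanning disk or M\"obius band. Here $n(F)=3$. Stopping at the first plumbing in Theorem \ref{T:Upper} that destroys geometric essentiality, we obtain a geometrically inessential Murasugi sum of geometrically essential surfaces with $\beta_1\leq5$.
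\end{example}

\section{The number of bands is optimal}\label{S:Sharp}

\begin{theorem}\label{T:Sharp}
For all $h\geq5$ and $b\geq1$, there is a nonorientable spanning surface $F\subset S^3$ with $h$ crosscaps and $b$ boundary components which is not $\pi_1$-injective, but such that every surface obtained from $F$ by successively plumbing on fewer than $n(F)$ Hopf bands is geometrically essential. The bands may have any signs and may be plumbed along any arcs, on either side.
\end{theorem}

Fix $h$ and $b$. Throughout this section, $P$ is a nonorientable surface with $g=h-2\geq3$ crosscaps and $b+1$ boundary components, and $F$ is obtained from $P$ by attaching a band $e$ that joins two different boundary components. Write $\beta=\beta_1(F)=h+b-1$ and $n=n(F)$. We use Notation \ref{N:Sequence}.

We first count the plumbings needed to untangle $\wt F$ and $\wt P$, for any embedding of $F$. We then choose an embedding with essentially one compressing circle, and we show that this circle cannot be untangled any sooner than $\wt F$.

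\subsection{Untangling a large subsurface}

\begin{prop}\label{P:Count}
If $\varphi_k(\wt F)$ is untangled in $\Sigma_k$, then $k\geq n$. If $\varphi_k(\wt P)$ is untangled in $\Sigma_k$, then $k\geq n-1$.
\end{prop}

\begin{proof}
Let $R$ be $F$ or $P$. Isotope $Y=\varphi_k(\wt R)$ into the interior of $\Sigma_k$ so that $Y\cap\tau Y=\varnothing$. Then $p$ embeds $Y$ in $F_k$. We will show that either
\begin{equation}\label{E:Closed}
-\chi(F_k)\geq-3\chi(R),
\end{equation}
or else
\begin{equation}\label{E:Open}
-\chi(F_k)\geq-2\chi(R)+|\partial R|\qquad\text{and}\qquad k\geq\beta_1(R)+1.
\end{equation}
This suffices, because $-\chi(F_k)=\beta-1+k$ and $\beta\geq b+4$. Indeed, for $R=F$, \eqref{E:Closed} gives $k\geq2\beta-2\geq n$, and \eqref{E:Open} gives $k\geq\max\{\beta+b-1,\beta+1\}=n$. For $R=P$, \eqref{E:Closed} gives $k\geq2\beta-5\geq n-1$, and \eqref{E:Open} gives $k\geq\max\{\beta+b-2,\beta\}=n-1$.

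Mapping the $j$-th new band onto $\alpha_j$, for $j=k,\dots,1$ in turn, defines a retraction $\rho:F_k\to F$. It preserves orientation characters and kills every $\gamma_j$. Since $P$ is nonorientable, there is also a retraction $F\to P$ that preserves orientation characters. Lifting, we obtain a retraction $f:\Sigma_k\to\wt R$ that commutes with $\tau$. Because $f$ kills the twisting circles, $f\circ\varphi_k$ is homotopic to the identity of $\wt R$.

{\it Case 1: Some component $X$ of $\Sigma_k\setminus\intr(Y\cup\tau Y)$ misses $\partial\Sigma_k$.} On both $Y$ and $\tau Y$, the map $f$ is homotopic to an orientation-preserving homeomorphism onto $\wt R$. So $f|_X$ is homotopic to a map that takes each circle of $\partial X$ homeomorphically onto a circle of $\partial\wt R$, always reversing the boundary orientation. This map has nonzero degree, so it is onto on $H_1(\,\cdot\,;\Q)$. Hence $\chi(X)\leq\chi(\wt R)$. No complementary component is a disk, so $\chi(\Sigma_k)\leq3\chi(\wt R)$, which is \eqref{E:Closed}.

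{\it Case 2: Every component $X$ of $F_k\setminus\intr p(Y)$ meets $\partial F_k$.} We claim that no such $X$ is an annulus. Otherwise $X$ lifts to an annulus $A$ that misses $\tau Y$ and joins a circle of $\partial Y$ to a circle $\sigma$ of $\partial\Sigma_k$. Some homeomorphism of $\Sigma_k$ preserving each boundary circle takes the $\tau$-invariant subsurface $\wt R$ (pushed into the interior) to $Y$. So the component of $\Sigma_k\setminus\intr Y$ that contains $\tau\sigma$ is also an annulus. But this component contains $\tau A\cup\tau Y$, and $\tau Y$ does not fit in an annulus. This proves the claim.

Thus, if $X$ abuts $m$ circles of $p(\partial Y)$, then $-\chi(X)\geq\max\{1,m-1\}\geq m/2$. There are $2|\partial R|$ such circles in all, and $\chi(Y)=2\chi(R)$. Summing gives the first inequality in \eqref{E:Open}.

For the second, use homology with $\Z/2$ coefficients. Since every $X$ meets $\partial F_k$, the map $(p\varphi_k)_*:H_1(\wt R)\to H_1(F_k)$ is injective. The kernel $K$ of $p_*:H_1(\wt R)\to H_1(R)$ has dimension $(2\beta_1(R)-1)-(\beta_1(R)-1)=\beta_1(R)$. Its image in $H_1(F_k)$ lies in $\ker\rho_*$, which has dimension $k$. In particular $k\geq1$. It remains to see that this image is not all of $\ker\rho_*$.

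Let $\mathcal G$ be the Gordon--Litherland form of $F_k$ \cite{gl}. This is a symmetric integral bilinear form, so $q(x)=\mathcal G(x,x)\bmod4$ depends only on the mod 2 class of $x$. For an oriented multicurve $x$ in an orientable subsurface, with normal pushoff $x^+$, we have $\mathcal G(x,x)=2\lk(x,x^+)$. Represent a class in $K$ by an oriented multicurve $x\subset\wt R\subset\partial N_F$. It is null-homologous mod 2 in $N_F$, and $x^+$ may be taken outside $N_F$, so $\lk(x,x^+)$ is even. The embedding $p\varphi_k$ of $\wt R$ is isotopic in $S^3$ to the inclusion. Therefore $q$ vanishes on the image of $K$. On the other hand, $\gamma_1\in\ker\rho_*$ is the core of a Hopf band, so $q(\gamma_1)=2$. Hence $k>\beta_1(R)$.
\end{proof}

\subsection{The examples}\label{S:Examples}

Embed $P$ in $S^3$ as a boundary sum of $g$ M\"obius bands spanning the unknot and $b$ Hopf bands. The exterior of each M\"obius band is a solid torus whose suture is a longitude, and a boundary sum joins exteriors by a product handle. So the exterior of the sum of the M\"obius bands is a handlebody $Q$ of genus $g$, whose suture $\ell$ crosses some meridian disk exactly once. Equivalently, $Q$ is the boundary sum of a solid torus with longitude $\ell$ and a handlebody of genus $g-1$. This determines $(Q,\ell)$ up to homeomorphism.

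By Lemma \ref{L:Stallings}, $M_P$ is $Q$ with $b$ product handles attached, the two feet of each handle being adjacent along $\ell$. Since $g-1\geq2$, the surface $\wt P$ contains disjoint compressing circles $c_1,c_2$ whose union does not separate it.

\begin{lemma}\label{L:Annulus}
There are a proper annulus $A\subset M_P$ and a spanning arc $t\subset A$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Each circle of $\partial A$ crosses $\Lambda_P$ once, at an endpoint of $t$. The two endpoints lie on different components of $\Lambda_P$.
\item Cut $M_P$ along $A$, and close up the suture with the two copies of $t$. The resulting pair $(M_0,\Lambda_0)$ has no small disks.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a second model of $(Q,\ell)$. View $Q$ as the orientable $I$-bundle over a disk with $g$ half-twisted bands, so that the core $w$ of the vertical annulus represents $x_1^2\cdots x_g^2$ in the free group $\pi_1(Q)=\langle x_1,\dots,x_g\rangle$. Take an embedded loop in the base that starts on the boundary and runs once through the first band. Lift it to the $\partial I$-bundle, and close it up with the fiber over its basepoint. The resulting circle crosses $w$ once and crosses the vertical disk dual to $x_1$ once. So we may take it to be $\ell$.

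Twisting $\ell$ three times about $w$ gives a circle $\ell'$ that represents $x_1(x_1^2\cdots x_g^2)^{\pm3}$. After cyclic reduction, the Whitehead graph of this word contains that of $x_1^2\cdots x_g^2$, which is a cycle through all $2g$ vertices. Whitehead's lemma says that a cyclically reduced word whose graph is connected and has no cut vertex is not conjugate into a proper free factor \cite{whitehead,stallings99}. Hence every essential disk in $Q$ meets $\ell'$ at least twice, and $(Q,\ell')$ has no small disks.

Let $\nu w\subset\partial Q$ be an annular neighborhood of $w$. Place one foot of one product handle inside $\nu w$, at $w\cap\ell$, and place all other feet outside $\nu w$. Push $\nu w$ into $Q$ rel boundary to obtain $A$. Let $t$ be obtained from the pushed-in copy of $\ell\cap\nu w$ by twisting three times about the core of $A$. The chosen handle splits off a new component of the suture on one side of its foot, so (1) holds.

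The annulus $A$ cuts $Q$ into a copy of $Q$ with suture $\ell'$ and a solid torus whose suture winds three times longitudinally. Neither has a small disk, and $(M_0,\Lambda_0)$ is obtained from their disjoint union by attaching product handles. Now (2) follows from Lemma \ref{L:Small}(1).
\end{proof}

Let $\mathcal A$ be the arc and curve graph of $\wt P$. Its vertices are the isotopy classes of essential proper arcs and essential nonperipheral circles, and its edges join classes with disjoint representatives. It is connected; write $d$ for its metric. Define
\[s(y)=d(y,\tau y),\qquad\text{so that}\qquad|s(y)-s(y')|\leq2d(y,y').\]

\begin{lemma}\label{L:Far}
For every vertex $y$ of $\mathcal A$, the number $s(\psi y)$ is unbounded as $\psi$ ranges over the homeomorphisms of $M_P$ that fix the vertical annuli pointwise.
\end{lemma}

\begin{proof}
A Dehn twist about a compressing circle extends to such a homeomorphism. Let $\mathcal T$ be the subgroup of the mapping class group of $\wt P$ that these twists generate.

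We claim that every essential nonperipheral circle $z$ crosses some compressing circle essentially. We may assume that $z$ is disjoint from $c_1$ and $c_2$ and is not isotopic to $c_1$. Then some circle $x$ crosses $c_1$ once and crosses $z$ essentially. The boundary of the one-holed torus $\nu(c_1\cup x)$ is a band sum of two copies of $c_1$, so it is a compressing circle. The circle $z$ cannot be isotoped off this torus. It cannot be isotoped into the torus either, because it would then be parallel to $c_1$ or to the boundary. This proves the claim.

It follows that the infinite group $\mathcal T$ preserves no multicurve. By a theorem of Ivanov, such a group contains a pseudo-Anosov element $\psi$ \cite{ivanov}. Let $\lambda$ be its attracting projective measured lamination.

The circles $c_1$ and $\tau c_1$ are not isotopic. Otherwise $c_1$ could be made $\tau$-invariant, and it would bound both a vertical M\"obius band in $N_P$ and a disk in $M_P$, giving a projective plane in $S^3$. The images of $\lambda$ under high powers of the twist about $c_1$ converge to $c_1$. So after conjugating $\psi$ by such a power, we may assume that $\tau\lambda\neq\lambda$.

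We finish with the argument of Kobayashi and Luo (see \cite{mm1}). Fix an essential nonperipheral circle $z$, and suppose that $s(\psi^iz)$ is bounded for $i\geq0$. Distances between circles in $\mathcal A$ are comparable to distances in the curve graph \cite[Lemma 2.2]{mm2}. So, along a subsequence, $\psi^iz$ is joined to $\tau\psi^iz$ by a path of fixed length in the curve graph, and each vertex of this path converges projectively. The limits begin with $\lambda$ and end with $\tau\lambda$, and consecutive limits have intersection number zero. Since $\lambda$ is filling and uniquely ergodic, all the limits equal $\lambda$, a contradiction. Thus $s(\psi^iz)$ is unbounded. So is $s(\psi^iy)$, because $d(\psi^iy,\psi^iz)$ is constant.
\end{proof}

Fix $C\geq2$ such that any two vertices of $\mathcal A$ that intersect at most twice are within distance $C$. This is possible because there are finitely many such pairs up to homeomorphism. Each circle of $\partial A$ meets $\wt P$ in an arc joining two different boundary components. Let $y_0$ be one of these two arcs. Replacing $(A,t)$ with its image under a homeomorphism from Lemma \ref{L:Far}, we may assume that
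\begin{equation}\label{E:Far}
s(y_0)>1+2(C+1)n.
\end{equation}

Let $F=P\cup e$, where $e$ is a narrow band with core $t$, perpendicular to $A$. Then $M_F$ is $M_P$ with a neighborhood of $t$ removed, and $D=A\cap M_F$ is a disk. Its boundary $c$ lies in $\wt F$. It consists of the two arcs of $\partial A\cap\wt P$ and the cores of the two lifts of $e$. Each of these four arcs joins different components of $\partial\wt P$, so $c$ is essential and is in minimal position with $\partial\wt P$. We record two consequences.
\begin{enumerate}[label=(\Alph*)]
\item\label{F:Fill} The circle $c$ is a compressing circle for $F$, and a regular neighborhood of $\wt P\cup c$ is isotopic to $\wt F$.
\item\label{F:Cut} Cutting $(M_F,\Lambda_F)$ along $D$ gives $(M_0,\Lambda_0)$. (The two edges of $e$ become the two copies of $t$.)
\end{enumerate}
By \ref{F:Fill}, $F$ is not $\pi_1$-injective.

\subsection{Following the compressing circle}

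Now let $F_0,\dots,F_k$ be any sequence of Hopf plumbings starting at $F$, and write $Y_j=\varphi_j(\wt P)$.

Give $F_j$ a hyperbolic metric with geodesic boundary, and lift it to $\Sigma_j$. Represent circles by geodesics, arcs by geodesics orthogonal to the boundary, and $Y_j$ by a subsurface with geodesic boundary. This subsurface is embedded, because every complementary component of $\wt P$ in $\Sigma_j$, and hence of $Y_j$, meets $\partial\Sigma_j$. If an arc or circle $x$ is untangled, then $x$ and $\tau x$ are disjoint or equal. The subsurface $Y_j$ is untangled exactly when $Y_j$ and $\tau Y_j$ have disjoint interiors.

For an arc or circle $x\subset\Sigma_j$, let $\operatorname{pr}_j(x)\subset\mathcal A$ consist of the components of $x\cap Y_j$ that meet $\intr Y_j$, pulled back by $\varphi_j$. We say that $x$ {\it cuts} $Y_j$ if this set is nonempty. If $x$ and $x'$ are disjoint or equal, then $\operatorname{pr}_j(x)\cup\operatorname{pr}_j(x')$ has diameter at most one. Let $\E_j$ be the union of the sets $\operatorname{pr}_j(x)$ over all untangled arcs and circles $x\subset\Sigma_j$. Since $Y_0$ is $\tau$-invariant,
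\begin{equation}\label{E:Base}
s\leq1\quad\text{on }\E_0.
\end{equation}

Let $\delta_j\subset\Sigma_j$ be the lift of the cocore of the $j$-th new band that crosses $\wt\gamma_j$. The subsurface $\varphi_j(\wt F)$ can be taken to miss $\tau\delta_j$, so
\begin{equation}\label{E:Miss}
\delta_j\text{ is disjoint from }\tau\varphi_j(\wt F).
\end{equation}
Also, sliding endpoints along the edges of the band shows that $T_j^{-1}(\delta_j)$ is isotopic to the untangled arc $\wt\alpha_j\subset\Sigma_{j-1}$. Therefore
\begin{equation}\label{E:Step}
\operatorname{pr}_j(\delta_j)=\operatorname{pr}_{j-1}(\wt\alpha_j)\subset\E_{j-1}.
\end{equation}

\begin{lemma}\label{L:Step}
Let $1\leq j\leq k$.
\begin{enumerate}[label=(\arabic*)]
\item If $\delta_j$ does not cut $Y_j$, then $\E_j\subset\E_{j-1}$, and $Y_j$ is untangled only if $Y_{j-1}$ is.
\item If $Y_j$ is not untangled, then every vertex of $\E_j$ is within distance $C+1$ of $\E_{j-1}$.
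\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\wt\alpha_j$ does not cut $Y_{j-1}$, by \eqref{E:Step}. So $Y_{j-1}$ can be isotoped off $\wt\gamma_j$, and $\varphi_j$ and $\varphi_{j-1}$ are isotopic on $\wt P$. Cutting $\Sigma_j$ along $\delta_j\cup\tau\delta_j$ recovers $\Sigma_{j-1}$, leaves $Y_j$ and $\tau Y_j$ intact, and cuts every untangled arc or circle into untangled pieces. Both assertions follow.

For (2), we may assume by (1) that $\delta_j$ cuts $Y=Y_j$. By \eqref{E:Miss}, $\delta_j$ misses $\tau Y$, so $Y\not\subset\tau Y$. The interiors of $Y$ and $\tau Y$ do meet, so some component $y$ of $\partial(\tau Y)\cap Y$ meets $\intr Y$. We regard $y$, and the other arcs and circles in $Y$, as vertices of $\mathcal A$. Since $y$ misses $\delta_j$, it is within distance one of $\E_{j-1}$, by \eqref{E:Step}.

Let $x$ be untangled, and let $x_0\in\operatorname{pr}_j(x)$. We show that $d(x_0,y)\leq C$. This is clear if $x_0$ crosses $y$ at most twice. Otherwise, consider three consecutive crossings of $x_0$ with $\partial(\tau Y)$ in $\intr Y$. Two of them bound a subarc $x_1\subset\intr Y$ that is a component of $x\cap\tau Y$. Then $\tau x_1$ is a component of $\tau x\cap Y$ that lies in $\intr\tau Y$, so it misses $y$. It is also disjoint from or equal to $x_0$, because $x$ is untangled. Hence $d(x_0,y)\leq2\leq C$.
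\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sharp}]
Let $F$ be the surface from \textsection\ref{S:Examples}, let $k\leq n-1$, and suppose that $F_k$ is not geometrically essential. Write $c'=\varphi_k(c)$.

We first show that $c'$ is untangled. By Lemma \ref{L:Stallings} and \ref{F:Cut}, $M_{F_k}$ is obtained from $M_0$ by attaching $k$ product handles, and then one handle that misses the suture and whose cocore has boundary $c'$. By Lemmas \ref{L:Annulus} and \ref{L:Small}, no disk in $M_{F_k}$ crosses the suture exactly once. So by Lemma \ref{L:Dictionary}, some compressing circle $z$ satisfies $z\cap\tau z=\varnothing$. By Lemma \ref{L:Small}(2), up to isotopy either $z=c'$ or $z$ bounds a one-holed torus $W\supset c'$. In the latter case $W$ and $\tau W$ have disjoint boundaries, and they do not cover $\Sigma_k$, so they are nested or disjoint. If they were nested, applying $\tau$ would show that $W=\tau W$ and $z=\tau z$. So they are disjoint. In both cases $c'$ is untangled. In particular,
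\[y_0\in\operatorname{pr}_k(c')\subset\E_k.\]

By Proposition \ref{P:Count}, $Y_j$ is not untangled for any $j\leq n-2$, and hence for any $j<k$. By \eqref{E:Base} and Lemma \ref{L:Step}(2),
\begin{equation}\label{E:Bound}
s\leq1+2(C+1)j\quad\text{on }\E_j
\end{equation}
for all $j<k$. If $Y_k$ is not untangled, then \eqref{E:Bound} also holds for $j=k$, contradicting \eqref{E:Far}. So $Y_k$ is untangled while $Y_{k-1}$ is not. By Lemma \ref{L:Step}(1), $\delta_k$ cuts $Y_k$.

Suppose that $\tau c'$ cuts $Y_k$. This circle is disjoint from or equal to $c'$, and it misses $\delta_k$ by \eqref{E:Miss}. By \eqref{E:Step}, $y_0$ is then within distance two of $\E_{k-1}$. Now \eqref{E:Bound} gives $s(y_0)\leq5+2(C+1)(k-1)$, again contradicting \eqref{E:Far}.

So $\tau c'$ does not cut $Y_k$. Since $c'$ does cut $Y_k$, we have $c'\neq\tau c'$, and hence $c'\cap\tau c'=\varnothing$. Thus $c'\cup\intr Y_k$ is disjoint from its image under $\tau$. The same is true of a regular neighborhood of the union of $c'$ with a slightly shrunken copy of $Y_k$. By \ref{F:Fill}, this neighborhood is isotopic to $\varphi_k(\wt F)$. Therefore $\varphi_k(\wt F)$ is untangled, and Proposition \ref{P:Count} gives $k\geq n$, a contradiction.
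\end{proof}

Two questions remain. Our construction needs at least five crosscaps, in order to find the circles $c_1$ and $c_2$, and we have not tried to optimize the size of $G$ in Theorem \ref{T:OneSum}.

\begin{question}
For surfaces with at most four crosscaps, what is the least number that can replace $n(F)$ in Theorem \ref{T:Upper}?
\end{question}

\begin{question}
What is the least function of the topological type of $F$ that can replace $3\beta_1(F)-1$ in Theorem \ref{T:OneSum}?
\end{question}

\end{document}
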